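\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Pa{\mathfrak{P}}
\newcommand\oink{\mathcal O}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}

\begin{document}

\title{Arbitrary quaternion orders, trees and representation numbers of spinor genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ha\subseteq\Da$ be orders in a quaternion algebra over a global field, with $\Da$ of maximal rank. The representation field tells which spinor genera in the genus of $\Da$ have an order containing $\Ha$. Arenas-Carmona computed it when $\Da$ is an intersection of maximal orders. We determine the whole set of local embeddings of $\Ha$ into $\Da$, with no hypothesis on the orders or on the characteristic. This gives the representation field of every pair. When $\Ha$ has maximal rank, it also gives a closed formula for the number of orders containing $\Ha$ in each spinor genus.
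\end{abstract}

\section{Introduction}

Throughout, $\alge$ is a quaternion algebra over a global field $K$ of any characteristic, and $X$ is an A-curve for $K$ in the sense of \cite[\S2]{abelianos}. The closed points of $X$ are thus the places outside a finite, possibly empty, set containing the archimedean ones. Take $X$-orders $\Ha\subseteq\Da$ in $\alge$, with $\Da$ of maximal rank. One would like to know how the orders that contain $\Ha$ and are locally conjugate to $\Da$ are spread among the conjugacy classes. Deciding which classes occur is the selectivity problem. Some of the cases that have been treated are listed here:

{\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
Year & Ref. & $\Da$ & $\Ha$ & embeddings\\ \hline\hline
1999 & \cite{CF} & maximal & commutative & all\\ \hline
2004 & \cite{Chan}, \cite{Guo} & Eichler & commutative & all\\ \hline
2011 & \cite{source} & intersection of maximal orders & arbitrary & all\\ \hline
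2016 & \cite{AAC} & Eichler & rank $2$ or $3$ & optimal\\ \hline
2022 & \cite{XY} & general & commutative & optimal\\ \hline
\end{tabular}
\]}

We recall the language of \cite{source}. Write $N$ and $\tr$ for the reduced norm and trace. The genus $\mathbb O$ of $\Da$ is the set of its conjugates under $\alge_{\mathbb A}^*$. The relative spinor image is
$$H(\Da|\Ha)=\{N(a)\mid a\in\alge_{\mathbb A}^*,\ a\Ha a^{-1}\subseteq\Da\}.$$
The representation field $F(\Da|\Ha)$ is the class field of $K^*H(\Da|\Ha)$, and the spinor class field is $\Sigma=F(\Da|\Da)$. Let $\rho(\Da,a\Da a^{-1})\in\mathrm{Gal}(\Sigma/K)$ be the Artin symbol of $N(a)$. The fibers of $\rho(\Da,\cdot)$ are the spinor genera in $\mathbb O$. They are the conjugacy classes if $\alge$ splits at some place outside $X$. The fiber over $\sigma$ has an order containing $\Ha$ exactly when $\sigma$ is trivial on $F(\Da|\Ha)$.

The main theorem of \cite{source} gives $\Sigma$ and $F(\Da|\Ha)$ when $\Da=\oink_X+I\Da_0$ for an Eichler order $\Da_0$. Here we remove the condition on $\Da$, and we find how many orders in each spinor genus contain $\Ha$. Both results come from a description of the local embeddings themselves, which we state first.

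Fix $\wp\in X$. Let $k=K_\wp$ have ring of integers $\oink$, uniformizer $\pi$ and a residue field with $q$ elements, and let $|\pi|=q^{-1}$. In local statements $\alge$, $\Da$ and $\Ha$ denote the completions. Put $\Delta(a)=(a-\bar a)^2$, $[a,b]=ab-ba$, $G=\alge^*/k^*$, and
$$\Gamma=\{g\in G\mid g\Ha g^{-1}\subseteq\Da\},\qquad
Y=\{y\in\alge\mid \tr y=0,\ \tr(y\Da)\subseteq\oink\}.$$
The elements of $\Gamma=\Gamma(\Da|\Ha)$ are called generators. The shape of $\Gamma$ depends on two numbers $D$ and $W$.

Choose $x\in\Ha$ with $d_1=|\Delta(x)|$ maximal and $y\in Y$ with $d_2=|y^2|$ maximal. The first number is
$$D=d_1d_2.$$

If $\alge$ is split, let $\mathfrak T$ be the Bruhat-Tits tree, as a metric space with edges of length $1$. A point $p\in\mathfrak T$ is a homothety class of norms on $k^2$, so it defines an operator norm $\|\cdot\|_p$ on $\alge$. If $\alge$ is a division algebra, let $\mathfrak T$ be a single point $p$, with $\|a\|_p=|N(a)|^{1/2}$. For a lattice $L\subseteq\alge$ of any rank put
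$$\langle L\rangle_p=\max_{a\in L}\ \min_{\lambda\in k}\|a-\lambda\|_p,\qquad \omega(L)=\inf_p\,\langle L\rangle_p.$$
The stem $S(L)$ is the set where the infimum is attained. The second number is
$$W=\omega(\Ha)\,\omega(Y).$$

Call $\zeta\in\alge$ reduced if $|N(\zeta)|\le|N(\zeta-\lambda)|$ for all $\lambda\in k$. For $\zeta\notin k$ and $\Lambda>0$ put
$$T_\zeta=k[\zeta]^*/k^*,\qquad T_\zeta(\Lambda)=\{a+b\zeta\in T_\zeta\mid |N(a+b\zeta)|\ge\Lambda|b|^2\}.$$
When $D>\max(1,W)$, choose reduced elements $\xi\in x+k$ and $\eta\in y+k$, and set
$$e_1=\max_{x'\in\Ha}|N[x,x']|,\quad e_2=\max_{y'\in Y}|N[y,y']|,\quad
m_1=\frac{d_2e_1}{d_1},\quad m_2=\frac{d_1e_2}{d_2}.$$
We then define three subsets of $G$:
\begin{align*}
A&=\{1,y\}\cdot T_y(\Lambda_2),&\Lambda_2&=d_2\max(|4|,\sqrt{m_2},m_2),\\
B&=\{1,x-\bar x\}\cdot T_x(\Lambda_1),&\Lambda_1&=d_1\max(1,\sqrt{m_1},|4|m_1),\\
C&=\{1+\nu\eta\xi\mid \nu\in k,\ |\nu|\le D^{-1}\}.
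\end{align*}
There are two exceptions, in which we say that $A$ or $B$ is an interval. Let $L_{ij}$ be the set of $(i,j)$ entries of a lattice $L$ of matrices.
\begin{itemize}
\item If $k[y]\cong k\times k$ and $m_2\le|16|$, we diagonalize $y$ and let $A$ consist of the $\diag(u,1)$ with $ux_{12}Y_{21}+u^{-1}x_{21}Y_{12}\subseteq\oink$.
\item If $k[x]\cong k\times k$ and $m_1\le1$, we diagonalize $x$ and let $B$ consist of the $\diag(u,1)$ with $uy_{21}\Ha_{12}+u^{-1}y_{12}\Ha_{21}\subseteq\oink$.
\end{itemize}

\begin{theorem}\label{t1}
Assume $W>0$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[\rm(I)] $D\le1$ and $W\le1$. Then, with $R=-\log_qW$,
$$\Gamma=\{g\in G\mid \dist(gS(\Ha),S(Y))\le R\}.$$
\item[\rm(II)] $W>1$ and $W\ge D$. Then $W=q^n$ for an integer $n$, and both stems are the same point $p$. There is a reduced $x_0\in\Ha+k$ with $|N(x_0)|=\omega(\Ha)^2$. The algebra $E=k[x_0]$ is a ramified field, possibly inseparable, and with $\Pa=\{a\mid\|a\|_p<1\}$ we have
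$$\Gamma=E^*(1+\Pa^n)/k^*.$$
\item[\rm(III)] $D>1$ and $D>W$. Then multiplication is a bijection
$$A\times C\times B\longrightarrow\Gamma.$$
\end{enumerate}
\end{theorem}

The degenerate case $W=0$, which does not occur when $\Ha$ has maximal rank, is counted as part of (I) in the next statement.

\begin{theorem}\label{t2}
Let $\Da$ be any order of maximal rank and $\Ha$ any suborder. For $\wp\in X$, the local spinor image $H_\wp=N(\Gamma)k^{*2}$ is the following group:
\begin{enumerate}
\item[\rm(I)] $\oink^*k^{*2}$ if $\alge$ is split, $W=1$ and each stem is a single vertex, and $k^*$ otherwise;
\item[\rm(II)] $N(E^*)(1+\pi^{\lceil n/2\rceil}\oink)$;
\item[\rm(III)] $N(A)N(B)N(C)k^{*2}$.
\end{enumerate}
Put $H_\wp=N(\alge_\wp^*)$ for $\wp\notin X$. Then $F(\Da|\Ha)$ is the compositum of the separable quadratic extensions of $K$ whose local norm group contains $H_\wp$ at every place. The case $\Ha=\Da$ gives $\Sigma$.
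\end{theorem}

Our main global result is the count. Put $\psi(L)=(q-1)\ell+q+1$ if $S(L)$ is a path of length $\ell\ge0$, and $\psi(L)=2\sqrt q$ if it is the midpoint of an edge.

\begin{theorem}\label{t3}
Let $\Ha\subseteq\Da$ be any two orders of maximal rank, and let $\sigma\in\mathrm{Gal}(\Sigma/K)$. The number of orders $\Da'\in\mathbb O$ with $\Ha\subseteq\Da'$ and $\rho(\Da,\Da')=\sigma$ is
$$\frac1{[\Sigma:K]}\sum_\chi\chi(\sigma)\prod_{\Ha_\wp\ne\Da_\wp}\frac{I_\wp(\Da|\Ha;\chi_\wp)}{I_\wp(\Da|\Da;1)},$$
where $\chi$ runs over the characters of $\mathrm{Gal}(\Sigma/K)$, seen as idele class characters. For a character $\chi$ of $k^*/k^{*2}$, the local factor $I(\chi)=I_\wp(\Da|\Ha;\chi)$ vanishes except as follows.
\begin{enumerate}
\item[\rm(I)] If $\alge$ is a division algebra, $I(1)=2(q+1)q^{-2}$. If it is split,
$$I(1)=q^{-2}\big(\psi(\Ha)\psi(Y)q^R-2q-2\big).$$
If moreover both stems are paths of even length, the non-trivial unramified character has
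$$I(\chi)=(-1)^\delta(1-q^{-2})(-q)^R,$$
where $\delta$ is the distance from an endpoint of one stem to an endpoint of the other.
\item[\rm(II)] $I(\chi)=2q^{-n-1}$ if $\chi$ is trivial on $H_\wp$.
\item[\rm(III)] $I(\chi)=J_A(\chi)J_B(\chi)$ if $\chi$ is trivial on $N(C)$. Here $J_A$ and $J_B$ are the integrals of $\chi\circ N$ over $A$ and $B$, given in closed form by Lemma \ref{tori} and Corollary \ref{JAB}.
\end{enumerate}
\end{theorem}

The closest earlier results, besides \cite{source}, concern quadratic lattices. Relative spinor norm groups were computed by Hsia, Shao and Xu \cite{HSX} over non-dyadic fields. Beli \cite{Beli2}, building on \cite{Beli1}, recently computed them over all dyadic fields of characteristic $0$. Over number fields the groups in Theorem \ref{t2} can therefore also be obtained, in another form, by passing to ternary lattices. What that theorem adds is a single formula and proof for all places, characteristic $2$ included. We do not use those computations.

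Theorems \ref{t1} and \ref{t3} do not follow from a knowledge of the spinor images, and as far as we know they are new over number fields too. Characters were used to separate the spinor genera in a mass formula by Schulze-Pillot \cite{SP} and Xu \cite{Xu}. For ternary forms they study the representation of numbers, which corresponds to suborders of rank $2$. The new part of Theorem \ref{t3} is the evaluation of every local factor for suborders of rank $4$. The factor $I(1)$ is essentially the local density of one ternary lattice in another, for which \cite{SH} gives a formula at odd primes. For $\Ha=\Da$ the set $\Gamma$ is the automorphism group, which was studied by Brzezinski \cite{Brz}.

\section{Trees and stems}

From here to the end of the local computations in \S5 we work over $k$. An element $w$ is pure if $\tr w=0$, and then $w^2=-N(w)$. For $a,b\in\alge$ and pure $w$ we have
\begin{equation}\label{id}
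[a,w]^2=\tr(aw)^2-\Delta(a)w^2,\qquad [a,b]a=\bar a[a,b].
\end{equation}
These are polynomial identities over $\Z$ in the entries of the matrices. It is thus enough to check them for complex matrices with $a$ diagonal, where they are clear. Moreover, since $N(gag^{-1})=N(a)$,
\begin{equation}\label{diff}
w=gag^{-1}-a=[g,a]g^{-1}\quad\text{is pure and satisfies}\quad\tr(aw)=-w^2.
\end{equation}

The trace pairing between $\alge/k$ and the pure quaternions is perfect. Hence $\tr(aY)\subseteq\oink$ means that $a\in\Da+k$, and for integral $a$ it means that $a\in\Da$. So $g\in\Gamma$ if and only if $\tr(g\Ha g^{-1}Y)\subseteq\oink$. Put
$$M(g)=\max\big\{|N[gx'g^{-1},y']|\ \big|\ x'\in\Ha,\ y'\in Y\big\}.$$
From (\ref{id}) we obtain at once:

\begin{lemma}\label{crit}
Every $g\in\Gamma$ satisfies $M(g)\le\max(1,D)$. If $D\le1$, then $g\in\Gamma$ if and only if $M(g)\le1$.
\end{lemma}

For the tree and its description by norms see \cite{trees} and \cite{GI}. Each $\|\cdot\|_p$ is submultiplicative, and $|\tr a|\le\|a\|_p$ and $|N(a)|\le\|a\|_p^2$. An element $g$ fixes $p$ exactly when $|N(g)|=\|g\|^2_p$. Multiplication by such a $g$, on either side, multiplies all norms by $\|g\|_p$. Any two points lie on an apartment. In a suitable basis, and with a coordinate $s$ that is integral at the vertices,
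\begin{equation}\label{apt}
\min_{\lambda\in k}\|a-\lambda\|_s=\max\big(|a_{11}-a_{22}|,\ q^s|a_{12}|,\ q^{-s}|a_{21}|\big).
\end{equation}
Note that $|N(\zeta)|\le\omega(L)^2$ for every reduced $\zeta\in L+k$, and $|\Delta(a)|\le\omega(L)^2$ for every $a\in L$.

The next lemma restates, for lattices, the result of \cite[\S5]{source} that branches are thick paths.

\begin{lemma}\label{stem}
Let $\alge$ be split and $\omega(L)>0$. Then $S(L)$ is either the midpoint of an edge or a path, which may be a single vertex or infinite. The number $\log_q\omega(L)$ lies in $\frac12+\Z$ in the first case and in $\Z$ in the second. We have
$$\langle L\rangle_p=\omega(L)\,q^{\dist(p,S(L))}.$$
If $kL$ contains all pure quaternions, then $\omega(L)>0$ holds automatically and $S(L)$ is bounded.
\end{lemma}

\begin{proof}
By (\ref{apt}), on every apartment $\log_q\langle L\rangle_s=\max(n_0,n_1+s,n_2-s)$ with $n_i\in\Z\cup\{-\infty\}$. This function is affine on half edges, with values in $\frac12\Z$ at their ends, so the infimum is attained. The same expression gives the distance formula and the assertion on $\omega(L)$, and it shows that $S(L)$ is a midpoint or a subtree.

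At a vertex $p\in S(L)$, take $a\in L$ realizing $\langle L\rangle_p$. After subtracting a scalar and rescaling, $a$ has a non-scalar reduction. By (\ref{apt}), each edge of $S(L)$ at $p$ corresponds to an eigenline of that reduction. There are thus at most two such edges.

For the last assertion, $\omega(L)^4\ge|N[a,a']|>0$ for suitable $a,a'\in L$, and $n_1,n_2$ are finite on every apartment.
\end{proof}

\begin{lemma}\label{width}
We have $d_2\ge\omega(Y)^2$ and $d_1\ge|4|\,\omega(\Ha)^2$.
\end{lemma}

\begin{proof}
Let $L$ be a lattice of pure quaternions, and let $m>0$ satisfy $|w^2|\le m$ on $L$. We claim that $\omega(L)^2\le m$. This is clear in a division algebra, so let $\alge$ be split. For $w,w'\in L$, the element $ww'+w'w$ is a scalar of absolute value at most $m$. Reordering monomials in a basis of $L$, we see that products of $n$ elements of $L$ are $O(m^{n/2})$. Starting from any norm on $k^2$, the formula
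$$v\mapsto\sup\big\{m^{-n/2}\|w_1\cdots w_nv\|\ \big|\ n\ge0,\ w_i\in L\big\}$$
therefore defines a norm, for which all elements of $L$ have operator norm at most $\sqrt m$. Now apply the claim to $Y$ and to $\{a-\bar a\mid a\in\Ha\}$, noting that $a-\bar a\in2a+k$.
\end{proof}

\begin{lemma}\label{bridge}
Let $W>0$ and $\delta=\dist(gS(\Ha),S(Y))$. Then $M(g)\le q^{2\delta}W^2$, with equality if $\delta>0$.
\end{lemma}

\begin{proof}
At a point $p$ of a shortest segment between the two sets we have $\langle g\Ha g^{-1}\rangle_p\langle Y\rangle_p=q^\delta W$. The inequality follows.

If $\delta>0$, place the segment in an apartment and take $p$ in its interior, with irrational coordinate. Near $p$ one of the two functions increases and the other decreases. So, with a suitable orientation, $\langle g\Ha g^{-1}\rangle_p$ is realized by an element $a$ whose $(1,2)$ term in (\ref{apt}) is strictly dominant. Likewise $\langle Y\rangle_p$ is realized by an element $b$ whose $(2,1)$ term is strictly dominant. Then $[a,b]$ is $a_{12}b_{21}\diag(1,-1)$ plus an element of smaller norm, and $|N[a,b]|=q^{2\delta}W^2$.
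\end{proof}

Let $\zeta\notin k$ be reduced. If $k[\zeta]$ is not a field, then $N(\zeta)=0$. If $E=k[\zeta]$ is a field, then
\begin{equation}\label{orth}
|N(a+b\zeta)|=\max\big(|a|^2,|b^2N(\zeta)|\big)\qquad(a,b\in k).
\end{equation}
In that case $E^*$ fixes a unique point of $\mathfrak T$, because in the split case $k^2$ is a line over $E$. Let $\|\cdot\|$ be the norm at that point, and $\|w+E\|$ the distance from $w$ to $E$. The following fact is familiar from the theory of minimal elements \cite{BH}.

\begin{lemma}\label{field}
For all $w\in\alge$ we have $|N[\zeta,w]|^{1/2}=\|[\zeta,w]\|=\|\zeta\|\,\|w+E\|$.
\end{lemma}

\begin{proof}
By (\ref{id}), a non-zero $[\zeta,w]$ is invertible, since in the split case its kernel is $E$-stable, and it normalizes $E$. It therefore fixes the point fixed by $E^*$. This gives the first equality. In the second, the inequality $\le$ is clear.

If $E$ is unramified, let $w'$ be the component of $w$ orthogonal to $E$. Then $[\zeta,w]=(\zeta-\bar\zeta)w'$ and $\|\zeta-\bar\zeta\|=\|\zeta\|$, which gives $\ge$.

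If $E$ is ramified, $\zeta$ is a scalar multiple of a uniformizer. Translating $w$ by $E$ and multiplying by $E^*$, we may assume $\|w\|=\|w+E\|=1$. The ring $\{\|a\|\le1\}/\{\|a\|<1\}$ is a separable quadratic algebra over the residue field, on which $\zeta$ induces the non-trivial automorphism. The image of $w$ in it is not a scalar, so $\|\zeta w\zeta^{-1}-w\|=1$.
\end{proof}

\section{Generators in the first two cases}

\begin{prop}\label{pI}
Part {\rm(I)} of Theorem \ref{t1} holds.
\end{prop}

\begin{proof}
By Lemma \ref{crit}, $g\in\Gamma$ if and only if $M(g)\le1$. As $W\le1$, Lemma \ref{bridge} shows that this is equivalent to $q^\delta W\le1$.
\end{proof}

In the rest of this section $W>1$ and $W\ge D$. Then $M(g)\le W<W^2$ for all $g\in\Gamma$. By Lemma \ref{bridge}, $gS(\Ha)$ meets $S(Y)$ for all such $g$, and in particular for $g=1$.

\begin{lemma}\label{wild}
Both stems are the same point $p$. For $L=\Ha$ and for $L=Y$, the number $\omega(L)^2$ is an odd power of $q$, and there is a reduced $\zeta\in L+k$ with $|N(\zeta)|=\|\zeta\|_p^2=\omega(L)^2$.
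\end{lemma}

\begin{proof}
If $d_1\ge\omega(\Ha)^2$, or if $|4|d_2\ge\omega(Y)^2$, then Lemma \ref{width} gives $D\ge W^2$, which is false. Since $\Delta(y')=4y'^2$ on $Y$, both lattices satisfy
\begin{equation}\label{small}
|\Delta(a)|<\omega(L)^2\quad\text{for all }a\in L.
\end{equation}
In a division algebra, take a reduced $\zeta$ realizing $\omega(L)$. If $N(\zeta)$ had even valuation, $k[\zeta]$ would be unramified and $|\Delta(\zeta)|=|N(\zeta)|$. So the valuation is odd, as required.

Let $\alge$ be split and $p\in S(\Ha)\cap S(Y)$. Suppose that $p$ is a vertex. Rescale each lattice so that $\omega(L)=1$, and reduce its elements modulo scalars and modulo $\pi$. By (\ref{small}), and because the residue field is perfect, every reduction is represented by a nilpotent matrix. Each lattice has a non-zero reduction. Two non-zero nilpotent matrices with different kernels have an invertible commutator. As $M(1)<W^2$, all the non-zero reductions must have the same kernel. By (\ref{apt}), $\langle L\rangle$ then decreases along an edge at $p$, a contradiction.

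Hence the stems have no common vertex, and $p$ is a midpoint. There the first term of (\ref{apt}) is in $q^{\Z}\cup\{0\}$ and the other two are in $q^{\frac12+\Z}\cup\{0\}$. If the first term of some $a\in L$ were equal to $\omega(L)$, we would have $|\Delta(a)|=\omega(L)^2$. So only the off-diagonal terms realize $\omega(L)$. Since $p$ is a minimum, both do, and $S(L)=\{p\}$. A group is not the union of two proper subgroups, so a single $a\in L$ realizes both. Take $\zeta=a-a_{22}$.
\end{proof}

\begin{prop}\label{pII}
Part {\rm(II)} of Theorem \ref{t1} holds.
\end{prop}

\begin{proof}
Let $x_0\in\Ha+k$ and $y_0\in Y+k$ be given by Lemma \ref{wild}. Each generates a ramified field fixing $p$, and $W=q^n$ with $n\in\Z$. Every generator fixes $p$. Put $E=k[x_0]$ and $\theta=W^{-1/2}<1$.

Since $M(1)\le W$, Lemma \ref{field} gives $\|y'+E\|\le\theta\omega(Y)$ for all $y'\in Y$. It also shows that every $x'\in\Ha$ lies within $\theta\omega(\Ha)$ of some $a+by_0$, where necessarily $\|by_0\|\le\omega(\Ha)$. Applying the first estimate to $y_0$, we get $\|x'+E\|\le\theta\omega(\Ha)$. We may thus write
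$$x'=a+bx_0+x_1,\quad y'=a'+b'x_0+y_1,\quad\|x_1\|\le\theta\omega(\Ha),\quad\|y_1\|\le\theta\omega(Y).$$
Here $\|bx_0\|\le\omega(\Ha)$ and $\|b'x_0\|\le\omega(Y)$, with equality for suitable $x'$ and $y'$.

Let $g$ fix $p$, and put $\varepsilon=\|g+E\|/\|g\|$ and $w=gx_0g^{-1}-x_0$. By (\ref{diff}) and Lemma \ref{field}, $\|w\|=|w^2|^{1/2}=\varepsilon\|x_0\|$. Also by (\ref{diff}), $\tr\big((gx'g^{-1}-x')y'\big)$ equals
$$-bb'w^2+b\tr(wy_1)-b'\tr(x_1g^{-1}wg)+\tr\big((gx_1g^{-1}-x_1)y_1\big).$$
The four terms are bounded by $\varepsilon^2W$, $\varepsilon\theta W$, $\varepsilon\theta W$ and $\theta^2W=1$, and the first bound is attained. If $\varepsilon\le\theta$, all terms are integral. If $\varepsilon>\theta$, the first term can be made dominant and non-integral. So $g\in\Gamma$ if and only if $\varepsilon\le q^{-n/2}$, that is, $g\in E^*(1+\Pa^n)$.
\end{proof}

\section{Generators as triple products}

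In this section $D>\max(1,W)$. The decomposition we prove is an analogue of Euler angles. Put $\Delta=\Delta(x)$, $t=\tr(xy)$ and $z=[x,y]$. Then $z^2=t^2-\Delta y^2$, so $|z^2|=D$. For $x'\in\Ha$ and $y'\in Y$ we use the notation
$$r=\tr(xy'),\quad s=\tr(x'y),\quad u=\tr(x'y'),$$
$$\alpha=\tr\big(x(x'-\bar x')\big),\quad\beta=\tr(yy'),\quad v=ry-ty',\quad v'=uy-sy'.$$
The numbers $t,r,s,u$ are integral. The numbers $2\alpha$ and $\beta$ are values of the polar forms of $\Delta(\cdot)$ and $(\cdot)^2$, so
\begin{equation}\label{polar}
|2\alpha|\le d_1,\qquad|\beta|\le d_2.
\end{equation}
From (\ref{id}) we get
\begin{equation}\label{comm}
4[x,x']^2=\alpha^2-\Delta(x)\Delta(x'),\qquad[y,y']^2=\beta^2-4y^2y'^2.
\end{equation}
Our main tool is the identity
\begin{equation}\label{gram}
[x,x']^2[y,y']^2+(tu-rs)^2=\Delta(x)v'^2+\Delta(x')v^2-\alpha\tr(vv'),
\end{equation}
valid for any quaternions $x,x'$ and any pure $y,y'$. In characteristic $0$ it says that the Gram determinant of $x-\bar x$, $x'-\bar x'$, $y$, $y'$ for the form $\frac12\tr(ab)$ vanishes. This is true because the four vectors lie in a space of dimension $3$. Being a polynomial identity over $\Z$, it holds in every characteristic.

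\begin{lemma}\label{two}
An element $g\in G$ is a generator if and only if $gxg^{-1}\in\Da$ and $\tr(\Ha g^{-1}yg)\subseteq\oink$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Take $x'\in\Ha$ and $y'\in Y$. By (\ref{polar}), the right side of (\ref{gram}) is bounded by $\max(D,|\alpha\beta|)$. Suppose $|\alpha\beta|>D$. Then (\ref{polar}) gives $|\alpha|>d_1$ and $|\beta|>|2|d_2$. By (\ref{comm}), the left side then has absolute value at least $|\alpha\beta|^2$, which is impossible. Hence $|\alpha\beta|\le D$, and therefore $|[x,x']^2[y,y']^2|\le D$.

Now let $g$ satisfy both conditions, and apply (\ref{gram}) to $gxg^{-1}$, $gx'g^{-1}$, $y$, $y'$. The new $t,r,s$ are integral, while $\alpha$, $\beta$ and $[x,x']^2$ do not change. We get a quadratic equation for the new $u$. Its leading coefficient $t^2-\Delta y^2$ has absolute value $D$, and the other coefficients are bounded by $D$. So $\tr(gx'g^{-1}y')\in\oink$.
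\end{proof}

\begin{lemma}\label{AB}
We have
$$\{h\in T_y\mid hxh^{-1}\in\Da\}=A,\qquad\{h\in T_x\mid\tr(\Ha h^{-1}yh)\subseteq\oink\}=B.$$
\end{lemma}

\begin{proof}
We treat both sets at once. For the first put $\zeta=y$, $w=hxh^{-1}-x$ and $\tau=\tr(wy')$. For the second put $\zeta=x$, $w=h^{-1}yh-y$ and $\tau=\tr(x'w)$. We must decide when $\tau$ is integral for all $y'$, respectively all $x'$.

Write $h=a+b\zeta$ and $f=b^2/N(h)$. By (\ref{diff}), $w^2=fz^2$. Apply (\ref{gram}) with $x'=x+w$ in the first case and with $y'=y+w$ in the second. Using (\ref{id}) and (\ref{diff}), and dividing by $z^2$, we obtain respectively
\begin{gather*}
\tau^2-2f(2ry^2-t\beta)\tau-4fv^2+f(fz^2-\Delta)[y,y']^2=0,\\
\tau^2-f(s\Delta-t\alpha)\tau-f\cdot\Delta(sx-tx')+f(fz^2-4y^2)[x,x']^2=0,
\end{gather*}
where $\Delta(sx-tx')$ is the discriminant of $sx-tx'\in\Ha$. In the two cases set
$$(c,\kappa,\gamma,m)=\Big(fy^2,1,\frac{z^2[y,y']^2}{y^4},m_2\Big),\qquad
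\Big(f\Delta,4,\frac{z^2[x,x']^2}{\Delta^2},m_1\Big).$$
The maximum of $|\gamma|$ is $m$, and $|\kappa^2\gamma|\le D$ by (\ref{polar}) and (\ref{comm}).

Assume first that $|f\Delta(\zeta)|\le1$. Write the equation as $\tau^2+p_1\tau+p_0=0$. From (\ref{comm}) and $\Delta y^2=t^2-z^2$ we get
$$|p_1|^2\le\max\big(1,|c^2\gamma|/D\big),\qquad|p_0-c(c+\kappa)\gamma|\le\max\big(1,|\kappa c\gamma|/D\big).$$
Both bounds equal $1$ if $|c|\le|\kappa|$. If $|c|>|\kappa|$, both are at most $\max(1,|c(c+\kappa)\gamma|/D)$. Since $D>1$, it follows that $\tau$ is integral if and only if $|c(c+\kappa)\gamma|\le1$. The condition on $h$ is thus
$$m\,|c(c+\kappa)|\le1.$$
If $|\kappa|^2m\le1$, this says $|c|\le m^{-1/2}$. Otherwise it says that $|c|$ or $|c+\kappa|$ is at most $(|\kappa|m)^{-1}$, and these two possibilities exclude each other. Multiplying $h$ by $y$, respectively by $x-\bar x$, changes $c$ into $-\kappa-c$. So the solutions with $|f\Delta(\zeta)|\le1$ form the sets $\{1,y\}T_y(\Lambda_2)$ and $\{1,x-\bar x\}T_x(\Lambda_1)$. The two translates are disjoint if $|\kappa|^2m>1$, and equal otherwise.

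If $|f\Delta(\zeta)|>1$, that is $|\Delta(h)|>|N(h)|$, then $k[\zeta]\cong k\times k$ and the eigenvalues of $h$ have different absolute values. So let $\zeta$ be diagonal and $h=\diag(\lambda,1)$. Then
$$\tau=(\lambda-1)l_1+(\lambda^{-1}-1)l_2,$$
where $(l_1,l_2)$ is $(x_{12}y'_{21},x_{21}y'_{12})$ in the first case and $(y_{21}x'_{12},y_{12}x'_{21})$ in the second. We have, respectively,
$$(l_1+l_2,\ l_1l_2)=\Big(r-\frac{t\beta}{2y^2},\ \frac\gamma{16}\Big),\qquad\Big(s-\frac{t\alpha}\Delta,\ \gamma\Big).$$
The first case does not arise in characteristic $2$. By (\ref{comm}), $|l_1+l_2|^2\le\max(1,|l_1l_2|/D)$.

If $|l_1l_2|>1$ for some $y'$ or $x'$, then $|l_1|=|l_2|>1$ for that element, and no $h$ with $|\lambda|\ne1$ is a solution. Otherwise $m_2\le|16|$, respectively $m_1\le1$, and $l_1,l_2$ are always integral. Then $\tau$ is integral if and only if $\lambda l_1$ and $\lambda^{-1}l_2$ are. This is the definition of the interval.
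\end{proof}

\begin{lemma}\label{section}
For $|\nu|\le D^{-1}$ put $g_\nu=1+\nu\eta\xi$. The trace and norm of $\nu\eta\xi$ lie in $\pi\oink$, and $g_\nu\in\Gamma$. The map $\nu\mapsto\tr(g_\nu xg_\nu^{-1}y)$ is a bijection onto $\oink$.
\end{lemma}

\begin{proof}
As $\xi$ and $\eta$ are reduced, $|4N(\xi)|\le d_1$ and $|N(\eta)|\le d_2$. Hence $|\tr\xi|^2\le d_1$, and $\eta=y-\lambda$ with $|\lambda|^2\le d_2$. It follows that $|\tr(\eta\xi)|=|t-\lambda\tr\xi|\le\sqrt D$. Also $|N(\eta\xi)|\le W^2<D^2$. This proves the first assertion, and shows that $N(g_\nu)$ is a unit.

By (\ref{id}) and (\ref{diff}),
\begin{equation}\label{move}
\begin{split}
g_\nu xg_\nu^{-1}-x&=-\big(\nu z\xi+\nu^2N(\xi)z\bar\eta\big)/N(g_\nu),\\
g_\nu^{-1}yg_\nu-y&=-\big(\nu z\bar\eta+\nu^2N(\eta)z\xi\big)/N(g_\nu).
\end{split}
\end{equation}
Let $\zeta$ be $\xi$ or $\bar\eta$. Both $z$ and $z\zeta$ are pure, so every $w\in\alge$ satisfies
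\begin{equation}\label{coord}
z[\zeta,w]=\tr(z\zeta w)-\tr(zw)\zeta.
\end{equation}
Take norms. If $k[\zeta]$ is a field, (\ref{orth}) gives $|\tr(z\zeta w)|^2\le D|N[\zeta,w]|$. If not, then $N(\zeta)=0$ and we get $|\tr(z\zeta w)\tr(z\bar\zeta w)|=D|N[\zeta,w]|$. In either case
$$|\tr(z\zeta w)|\le\max\Big(|\tr(z(\zeta-\bar\zeta)w)|,\ \sqrt{D|N[\zeta,w]|}\Big).$$
Now $z(x-\bar x)=t(x-\bar x)-\Delta y$ and $zy=y^2(x-\bar x)-ty$. With (\ref{polar}), (\ref{comm}) and $M(1)\le D$, this yields
\begin{align*}
|\tr(z\xi y')|&\le D,&|\tr(z\bar\eta y')|&\le\max\big(|4|d_2,\sqrt{De_2}\big),\\
|\tr(z\bar\eta x')|&\le D,&|\tr(z\xi x')|&\le\max\big(d_1,\sqrt{De_1}\big).
\end{align*}
By Lemma \ref{two} and (\ref{move}), $g_\nu\in\Gamma$ will follow from
\begin{equation}\label{need}
|N(\xi)|\sqrt{e_2}\le D^{3/2},\qquad|N(\eta)|\sqrt{e_1}\le D^{3/2}.
\end{equation}

For the first inequality we may assume that $k[\xi]$ is a field. Use the norm of Lemma \ref{field} and put $\theta=\sqrt D/\|\xi\|$. Each $y'\in Y$ can be written $a+b\xi+y_1$ with $\|y_1\|\le\theta$. If $\|b\xi\|>\theta$, then $|N(y'-\lambda)|\ge\|b\xi\|^2$ for all $\lambda\in k$, so that $\|b\xi\|\le\omega(Y)$. Hence $\|[y,y']\|\le\theta\max(\theta,\omega(Y))$. As $\|\xi\|\le\omega(\Ha)$, we conclude that
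$$|N(\xi)|\sqrt{e_2}\le\max\big(D,W\sqrt D\big)\le D^{3/2}.$$
The same argument, with $\eta$ and $\Ha$ in place of $\xi$ and $Y$, proves the second inequality in (\ref{need}).

Finally, (\ref{coord}) with $w=y$ gives $\tr(z\xi y)=z^2$ and $\tr(z\bar\eta y)=0$. Hence $\tr(g_\nu xg_\nu^{-1}y)=t-z^2\nu/N(g_\nu)$. Since
$$\frac\nu{N(g_\nu)}-\frac{\nu'}{N(g_{\nu'})}=(\nu-\nu')\,\frac{1-\nu\nu'N(\eta\xi)}{N(g_\nu)N(g_{\nu'})},$$
the map $\nu\mapsto\nu/N(g_\nu)$ is an isometry of the compact ball $|\nu|\le D^{-1}$ into itself. It is therefore onto.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}}
By Propositions \ref{pI} and \ref{pII}, only (III) remains. Let $g\in\Gamma$. By Lemma \ref{section}, there is a unique $g_\nu\in C$ with $\tr(g_\nu xg_\nu^{-1}y)=\tr(gxg^{-1}y)$.

The determinant of the trace form on $1,a,b,ba$ is $-N[a,b]^2$. So $1,a,y,ya$ is a basis of $\alge$ both for $a=gxg^{-1}$ and for $a=g_\nu xg_\nu^{-1}$. The two bases have the same multiplication table. By the Skolem-Noether theorem, a unique $h\in T_y$ conjugates the second to the first. Thus $g=hg_\nu h'$ with $h\in T_y$ and $h'\in T_x$, and this expression is unique.

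By Lemma \ref{two}, such a product is a generator if and only if
$$h(g_\nu xg_\nu^{-1})h^{-1}\in\Da\qquad\text{and}\qquad\tr\big(\Ha h'^{-1}(g_\nu^{-1}yg_\nu)h'\big)\subseteq\oink.$$
Apply Lemma \ref{AB} to the pairs $g_\nu\Ha g_\nu^{-1}\subseteq\Da$ and $\Ha\subseteq g_\nu^{-1}\Da g_\nu$. They have the same invariants $d_i$ and $m_i$ as the original pair. Apart from the case of intervals, the two conditions therefore say that $h\in A$ and $h'\in B$.

If $A$ is an interval, $\eta$ is diagonal of rank one, so $g_\nu$ is triangular with units on the diagonal. Conjugation by $g_\nu$ then multiplies one of $x_{12}$, $x_{21}$ by a unit. It also preserves $|x_{12}x_{21}|=D/|\Delta(y)|$. So the interval does not change. The same argument, with $\xi$ and the entries of $y$, applies to $B$.\qed

\section{Relative spinor images and volumes}

Give $\oink$ volume $1$, and give a lattice in $\alge$ with basis $(a_i)$ the volume $|\det\tr(a_ia_j)|^{1/2}$. Let $\mu$ be the quotient of $da/|N(a)|^2$ by the measure $d\lambda/|\lambda|$ on $k^*$. It is a bi-invariant measure on $G$. In the split case, the stabilizer of a vertex has volume $1-q^{-2}$ and that of an edge has volume $2(q-1)q^{-2}$. In the division case $\mu(G)=2(q+1)q^{-2}$.

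On $T_\zeta$ we use the Haar measure $\mu_\zeta=db/|N(1+b\zeta)|$. It is the quotient of $da\,db/|N(a+b\zeta)|$, so it depends only on $\zeta+k$, as does $T_\zeta(\Lambda)$.

\begin{lemma}\label{tori}
Let $\zeta\notin k$ be reduced, and let $\Lambda>0$ satisfy $\Lambda\ge|\Delta(\zeta)|$. Then $T_\zeta(\Lambda)$ is a group, given as follows.
\begin{enumerate}
\item If $\Lambda\le|N(\zeta)|$, it is all of $T_\zeta$. Its volume is $(1+q^{-1})|N(\zeta)|^{-1/2}$ if the field $k[\zeta]$ is unramified, and $2(q|N(\zeta)|)^{-1/2}$ otherwise.
\item If $N(\zeta)=0$ and $\Lambda=|\Delta(\zeta)|$, it is the subgroup $\oink^*$ of $T_\zeta\cong k^*$. Its volume is $(1-q^{-1})\Lambda^{-1/2}$.
\item Otherwise it is $\{1+b\zeta\mid b\in\pi^j\oink\}$, where $j=\lceil\frac12\log_q\Lambda\rceil$. Its volume is $q^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part, including the volume, follows from (\ref{orth}). The second is immediate after writing $\zeta=\diag(\tr\zeta,0)$. In the third, $\Lambda>\max(|N(\zeta)|,|\tr\zeta|^2)$, so $|N(a+\zeta)|\ge\Lambda$ if and only if $|a|^2\ge\Lambda$. The trace and norm of $\pi^j\zeta$ lie in $\pi\oink$, so the set is the image of the group $\oink[\pi^j\zeta]^*$.
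\end{proof}

The last argument and Lemma \ref{section} show that $C$ is also a group. For a character $\chi$ of $k^*/k^{*2}$ put
$$J_A(\chi)=\int_A\chi(Nh)\,d\mu_y(h),\qquad J_B(\chi)=\int_B\chi(Nh)\,d\mu_x(h).$$
The proof of Lemma \ref{AB} tells us when $A$ or $B$ consists of two cosets, so we obtain:

\begin{cor}\label{JAB}
If $A$ is not an interval, it is a group. Its volume is that of $T_y(\Lambda_2)$, doubled if $m_2>1$. If $B$ is not an interval, it is a group. Its volume is that of $T_x(\Lambda_1)$, doubled if $|16|m_1>1$. In both cases $J(\chi)$ is this volume when $\chi\circ N$ is trivial on the group, and $0$ otherwise.

For an interval in $T_\zeta$, $J(\chi)=0$ if $\chi$ is ramified. If $\chi$ is unramified, then
$$J(\chi)=(1-q^{-1})\,|\Delta(\zeta)|^{-1/2}\sum_j\chi(\pi)^j,$$
summed over the $j$ for which $\diag(\pi^j,1)$ lies in the interval.
\end{cor}

\begin{prop}\label{volume}
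If $\Ha$ has maximal rank, then $\int_\Gamma\chi(Ng)\,d\mu(g)$ is the number $I(\chi)$ of Theorem \ref{t3}.
\end{prop}

\begin{proof}
(I) In the division case $\Gamma=G$, so let $\alge$ be split. If both stems are midpoints and $R=0$, then $\Gamma$ is the stabilizer of an edge and the formulas hold. Otherwise, replace each stem that is a midpoint by the edge containing it, and subtract $\frac12$ from $R$ each time. This changes neither $\Gamma$ nor the formulas, and $R$ becomes a non-negative integer.

Let $S=S(\Ha)$ have length $\ell$, and let $U$ be the $R$-neighborhood of $S(Y)$. The tree $U$ has $n_U=(\psi(Y)q^R-2)/(q-1)$ vertices. The characteristic function of $\Gamma$ at $g$ is the number of vertices of $gS\cap U$ minus its number of edges. The elements taking a given vertex or edge to another one form a coset of a stabilizer. Hence
$$\mu(\Gamma)=(1-q^{-2})(\ell+1)n_U-2(q-1)q^{-2}\ell(n_U-1),$$
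which is the stated value of $I(1)$.

A ramified character has integral $0$ on all these cosets. The non-trivial unramified character has integral $0$ on the cosets for edges. On the coset taking a vertex $p$ to $p'$ it is constant, with value $(-1)^{\dist(p,p')}$. Give the vertices alternating signs, and let $\epsilon(\cdot)$ be the sum of the signs in a subtree. The integral is then $(1-q^{-2})\epsilon(S)\epsilon(U)$. The vertices at distance $j\ge1$ from $S(Y)$ contribute $(-1)^j(q+1)q^{j-1}\epsilon(S(Y))$ to $\epsilon(U)$. So $\epsilon(U)=(-q)^R\epsilon(S(Y))$. Finally, $\epsilon$ vanishes on a path of odd length, and on a path of even length it is the sign of the endpoints.

(II) Here $\Gamma$ is a group. The lattice $\Pa^n$ has volume $q^{-2n-1}$, and $\Pa^n\cap k=\pi^{\lceil n/2\rceil}\oink$. So the image of $1+\Pa^n$ in $G$ has volume $q^{\lceil n/2\rceil-2n-1}$. Its index in $\Gamma$ is $[E^*:k^*(1+\Pa^n\cap E)]=2q^{\lfloor n/2\rfloor}$.

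(III) By bi-invariance, the pull-back of $\mu$ under $(h,\nu,h')\mapsto hg_\nu h'$ has the form $\phi(\nu)\,d\mu_y\,d\nu\,d\mu_x$. To find $\phi$, differentiate $\lambda(1+b\eta)g_\nu(1+b'\xi)$ at $\lambda=1$, $b=b'=0$. The partial derivatives are $g_\nu$, $\eta g_\nu$, $g_\nu\xi$ and $\eta\xi$. Modulo $k\eta\xi$, the first three are
$$1,\qquad\eta-\nu N(\eta)\xi,\qquad\xi-\nu N(\xi)\eta.$$
The Jacobian in the basis $1,\eta,\xi,\eta\xi$ is thus the unit $1-\nu^2N(\eta\xi)$. That basis spans a lattice of volume $|N(z)|=D$, and $N(g_\nu)$ is a unit, so $\phi=D$. Since $D\,d\nu$ is the Haar measure of total mass $1$ on $C$, the result follows from Theorem \ref{t1}.
\end{proof}

\paragraph{Proof of Theorem \ref{t2}}
In case (I) we may assume that $\alge$ is split, since otherwise $\Gamma=G$. The norms of the elements taking a vertex $p$ to a vertex $p'$ form the coset $\pi^{\dist(p,p')}\oink^*k^{*2}$.

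If $W=0$, then $D=0$. Given a vertex $p'$, there are two neighboring vertices $p$ with $\langle\Ha\rangle_p\langle Y\rangle_{p'}\le1$. By Lemma \ref{crit}, every element taking one of them to $p'$ is a generator, so $H_\wp=k^*$.

Let $W>0$. If a stem is a midpoint, $\Gamma$ contains its stabilizer, and again $H_\wp=k^*$. Otherwise $\Gamma$ consists of the elements that take some vertex of $S(\Ha)$ into the $R$-neighborhood of $S(Y)$. Both parities occur unless each of these two sets is a single vertex.

Case (II) follows from $N(1+\Pa^n)=1+\pi^{\lceil n/2\rceil}\oink$. Case (III) is immediate from Theorem \ref{t1}. The product is a group because the norms of an interval form either $\oink^*k^{*2}$ or $k^*$.

At almost all places $N(\Da_\wp^*)=\oink_\wp^*$. Hence $H(\Da|\Ha)$ is the group of ideles whose components lie in the groups $H_\wp$. It is open and contains the squares, so the last assertion follows from class field theory.\qed

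\paragraph{Proof of Theorem \ref{t3}}
The group $\Gamma(\Da|\Da)$ is the local normalizer of $\Da$. So $g\mapsto g^{-1}\Da g$ identifies the orders in $\mathbb O$ that contain $\Ha$ with the product of the finite sets $\Gamma(\Da|\Da)\backslash\Gamma(\Da|\Ha)$, taken over the places where $\Ha_\wp\ne\Da_\wp$. We have $\chi(\rho(\Da,g^{-1}\Da g))=\prod_\wp\chi_\wp(Ng_\wp)$. By Proposition \ref{volume}, the sum of these values over all such orders is the product in the statement. Orthogonality of characters finishes the proof.\qed

\section{Examples}

The formulas show where an uneven distribution can come from.

\begin{prop}
Let $\Ha$ have maximal rank, and let $\chi$ be a character of $k^*/k^{*2}$ that is non-trivial on $H_\wp$. Then $I(\chi)=0$, unless $\alge_\wp$ is split and $\chi$ is unramified. In particular, if $\alge$ ramifies at every place where $\Ha_\wp\ne\Da_\wp$, then all spinor genera that represent $\Ha$ have the same number of orders containing $\Ha$.
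\end{prop}

\begin{proof}
The first assertion is read off from Theorem \ref{t3} and Corollary \ref{JAB}. Under the hypothesis of the second, only the characters of $\mathrm{Gal}(F(\Da|\Ha)/K)$ contribute to the sum in Theorem \ref{t3}.
\end{proof}

\begin{ex}
Let $\Ha\subseteq\Da$ be local Eichler orders of levels $d'\ge d\ge1$. We may take $x=\diag(1,0)$, and we find $D=W^2=q^d$, $m_1=q^{d-d'}$ and $m_2=q^d$. We are in case (III), $B$ is an interval, and
$$I(1)=2q^{-d}(1-q^{-1})(d'-d+1).$$
So $d'-d+1$ conjugates of $\Da$ contain $\Ha$. Moreover $H_\wp\ne k^*$ exactly when $d'=d$ is even, in agreement with \cite{source}.
\end{ex}

\begin{ex}
Let $k$ be non-dyadic, with $i^2=j^2=1$ and $ij=-ji$. Write $\Da(a_1,a_2,a_3)$ for the lattice with basis $1,\pi^{a_1}i,\pi^{a_2}j,\pi^{a_3}ij$. Suppose that $\Da=\Da(a_1,a_2,a_3)$ and $\Ha=\Da(b_1,b_2,b_3)$ are orders with
$$a_1\le b_1<a_2\le b_2<a_3\le b_3.$$
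Take $x=\pi^{b_1}i$ and $y=\pi^{-a_3}ij$. We are in case (III), with $m_1=q^{2(a_3-b_2)}$ and $m_2=q^{2(a_2-b_1)}$. Hence $H_\wp=\pm k^{*2}$ and $I(1)=4q^{2b_1+b_2-a_2-2a_3}$.

Now let $p\equiv1\pmod 4$ be prime. Let $\Da\subseteq\mathbb M_2(\Q)$ be $\Da(2,4,6)$ at $p$ and maximal elsewhere. Then $\Sigma=\Q(\sqrt p)$, so the genus has two conjugacy classes. Let $l$ be a prime inert in $\Sigma$, and let $\Ha=\Z+pl\Da$. The representation field is $\Q$, so it does not distinguish the two classes. In Theorem \ref{t3}, the factor at $p$ is $p^3$ for both characters, while the factors at $l$ are $l+2$ and $-l$. So $\Ha$ lies in exactly $p^3$ conjugates of $\Da$, and in exactly $p^3(l+1)$ orders of the other class.
\end{ex}

\begin{ex}
Let $k=\Q_2$, with $i^2=j^2=-1$ and $ij=-ji$. Take $\Da=\Z_2[i,2^aj]$ and $\Ha=\Z_2+2^b\Da$, where $0\le b\le a-2$. With $x=2^bi$ and $y=2^{-a-1}j$ we find $D=W^2=4^{a-b}$, $m_1=4^{1-b}$ and $m_2=4^{a-b-1}$. Then $B=T_x$ has volume $2^{b+1}$, the group $A$ has volume $2^{b-2a+1}$, and $N(C)=1+2^{a-b}\Z_2$. It follows that $H_\wp=N(\Q_2(i)^*)$, and that exactly $4^b$ conjugates of $\Da$ contain $\Ha$.

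Case (II) occurs in the same algebra. If $\mathfrak M$ is the maximal order, then $\Ha=\Da=\Z_2[i+j]+2\mathfrak M$ has $D=W=2$. Its normalizer is therefore $\Q_2(i+j)^*(1+\Pa)$, which has index $3$ in $\alge^*$.
\end{ex}

\end{document}
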